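\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\coper}{\operatorname{coper}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\udim}{\underline{\dim}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\btau}{\widehat{\tau}}

\newtheorem{theorem}{Theorem}[section]
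\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{A square root of the Auslander-Reiten translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  For every acyclic quiver, the poset of tilting modules and the poset
  of clusters are shown to have a Serre functor. Its square is, up to
  a shift, the functor induced by the Auslander-Reiten translation of
  the quiver. The same relation is obtained for tilting sheaves on
  every weighted projective line, in terms of the inverse dualizing
  functor. In tubular type, this gives infinite fractionally
  Calabi-Yau posets. Three questions of Chapoton on the moulds of
  tilting modules are answered for all acyclic quivers.
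\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This article compares two Auslander-Reiten translations. One of them
belongs to a hereditary category, such as the representations of a
quiver. The other belongs to the poset of its tilting objects
\cite{RS,HU}, whose modules have their own derived category.

Chapoton \cite{Ch1} found that the square of the Coxeter
transformation of the Tamari lattice is, up to sign, the cyclic action
of the Dendriform operad. In \cite{Ch2}, he embedded this operad into
rational functions and recognized the cyclic action as the
Auslander-Reiten translation of the equi-oriented quiver of type
$\mathbb{A}$. He then asked what remains true for other Dynkin
quivers.

Ladkani \cite{La1,La2} showed that reflecting a quiver induces derived
equivalences of its posets of tilting modules and of clusters; see
\cite{Go} for a recent extension. Rognerud \cite{Ro} proved that the
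Tamari lattices are fractionally Calabi-Yau, the square of the Serre
functor acting on non-crossing trees by rotation. Kleinau \cite{Kl}
extended the fractional Calabi-Yau property to all Cambrian lattices.
A geometric counterpart is proposed in \cite{Ch3} and studied for
Tamari lattices in \cite{TF}. These results on the Serre functor all
concern finite posets.

Our main result is that Chapoton's relation holds between functors, and
that it needs no finiteness assumption. Let $Q$ be any acyclic quiver
with $n$ vertices, tame or wild quivers included. The perfect complexes
over its poset of tilting modules, or over its poset of clusters, have
a Serre functor $\Se$, and
\begin{equation}
  \label{intro}
  \Se^2\simeq \btau\,[n].
\end{equation}
Here $\btau$ is the functor induced by the Auslander-Reiten translation
of $Q$, through Ladkani's equivalences. The periodicity seen in Dynkin
type disappears in general, but (\ref{intro}) remains.

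We prove the same relation for tilting sheaves on any weighted
projective line. By \cite{Le}, this covers all the other connected
noetherian hereditary categories with a tilting object. In that case
$\btau$ is just an automorphism of the poset. Injective modules are no
longer perfect, and $\Se^{-1}$ has to be read as the inverse dualizing
functor. The precise statement is Theorem \ref{main}.

The proof has two parts. In \S\ref{simples} and \S\ref{translation},
the relation is established on simple modules. Over an infinite poset
these generate only a small subcategory, and \S\ref{projectives}
provides the finiteness properties needed to reach all perfect
complexes. After some examples, the last section returns to the
rational functions of \cite{Ch2}. There the Serre functor becomes the
duality of cones for the Euler form.

MSC 2020: 16G20, 18G80, 06A11, 14F08

\section{Notations and definitions}

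\label{notations}

\subsection{Three families of posets}

Let $k$ be an algebraically closed field. Let $\cH$ be either the
category of finite dimensional representations of a finite connected
acyclic quiver $Q$, or the category of coherent sheaves on a weighted
projective line $\XX$ \cite{GL}. Let $\cD$ be its bounded derived
category, $\nu=\tau[1]$ the Serre functor of $\cD$, $n$ the rank of
$K_0(\cD)$ and $\langle\ ,\ \rangle$ the Euler form. We write $\Ext$
for $\Ext^1$. As $\cH$ is hereditary, $\Ext(M',N'')$ is a quotient of
$\Ext(M,N)$ when $M'$ is a subobject of $M$ and $N''$ a quotient of
$N$. This will be used without comment.

An object $M$ of $\cH$ is \textit{rigid} if $\Ext(M,M)=0$. It then has
at most $n$ distinct indecomposable summands. It is \textit{tilting}
if moreover it generates $\cD$ as a thick subcategory; multiplicities
of summands are then ignored. A \textit{cluster} of $Q$ is a basic
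object $T=T^\circ\oplus R[1]$ with $n$ indecomposable summands, where
$T^\circ$ is a module, $R$ is projective and $\Hom(T,T[1])=0$.
Clusters also generate $\cD$. For a tilting object, let $T^\circ=T$.

Throughout, $\cP$ is one of the following sets:
\begin{itemize}
\item[(T)] the tilting modules of $Q$,
\item[(C)] the clusters of $Q$,
\item[(W)] the tilting sheaves on $\XX$.
\end{itemize}

We need some standard facts \cite{HRS,HKM,IT,AIR}. For
$T=T_1\oplus\dots\oplus T_n$ in $\cP$, the classes
\begin{equation}
  \cT_T=\{M\in\cH \mid \Hom(T,M[1])=0\},\qquad
  \cF_T=\{M\in\cH \mid \Hom(T,M)=0\}
\end{equation}
form a torsion pair, and $\cT_T$ is the class $\Fac T^\circ$ of
quotients of sums of copies of $T^\circ$. The torsion part of $M$ is
denoted by $t_T M$. The order on $\cP$ is the inclusion of the classes
$\cT_T$.

The extension closure $\cB_T$ of $\cF_T[1]$ and $\cT_T$ is the heart of
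a bounded t-structure on $\cD$. It is equivalent to the category of
finite dimensional $\operatorname{End}(T)$-modules, the cohomology
functor being $\Hom(T,-)$. Its simple objects $E_1,\dots,E_n$ are
characterized by
\begin{equation}
  \label{dual}
  \RHom(T_j,E_j)=k,\qquad \RHom(T_i,E_j)=0\quad\text{for } i\not=j.
\end{equation}
This family is denoted by $T^\vee$.

We also use Bongartz's lemma for quivers. Let $X$ be the sum of a
module and a shifted projective, with $\Hom(X,X[1])=0$. Then the
modules $M$ such that $\Hom(X,M[1])=0$ form the class $\cT_W$ of a
cluster $W$. This cluster is a tilting module if and only if $X$ is a
module.

\subsection{Modules over the posets}

A module over $\cP$ is a covariant functor from $\cP$ to vector spaces
over some fixed field. For a convex subset $Z$, let $\one(Z)$ be the
module of dimension one on $Z$ and zero elsewhere, with identity maps.
The subsets $\{U\geq T\}$, $\{U\leq T\}$ and $\{T\}$ give the
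projective module $\sP_T$, the injective module $\sI_T$ and the simple
module $\sS_T$. In the derived category of all modules, let $\per\cP$
and $\coper\cP$ be the thick subcategories generated by the $\sP_T$ and
by the $\sI_T$.

Let $\Se$ be the derived Nakayama functor, which sends $\sP_T$ to
$\sI_T$. Its right adjoint $\Theta$ is given by
\begin{equation}
  (\Theta M)(T)=\RHom(\sI_T,M).
\end{equation}
These functors are inverse equivalences between $\per\cP$ and
$\coper\cP$. When the two categories coincide, $\Se$ is their Serre
functor. In general, $\Theta$ acts on $\per\cP$ as the tensor product
with the inverse dualizing complex \cite{Ke}, and we call it the
\textit{inverse dualizing functor}.

\section{Simple modules}

\label{simples}

Fix $T$ in $\cP$. Each $E_j$ lies in $\cH$ or in $\cH[1]$. Let $J$ be
the set of indices of the second kind, and write $E_j=F_j[1]$ for
$j\in J$. Let $T_-$ be the sum of the $T_j$ for $j\in J$ and $T_+$ the
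sum of the others. By (\ref{dual}), the projective summands of $T$ are
in $T_+$ and the shifted projective summands are in $T_-$.

\begin{lemma}
  \label{top}
  An object of $\cB_T$ with no quotient $E_j$ for $j\in J$ has no
  composition factor $E_j$ for $j\in J$. Moreover $\cT_T=\Fac T_+$.
\end{lemma}

\begin{proof}
  For $i\notin J$ and $j\in J$, one has
  $\Hom(E_i,E_j[1])=\Hom(E_i,F_j[2])=0$. Any composition series can
  therefore be rearranged so that the factors indexed by $J$ are on
  top. This gives the first statement.

  A simple subobject in $\cB_T$ of an object of $\cT_T$ cannot lie in
  $\cH[1]$. Hence $T_+$ has a non-zero map to every non-zero object of
  $\cT_T$. Let $M\in\cT_T$ and let $M'$ be the sum of the images of the
  maps from $T_+$ to $M$. As $\Ext(T_+,M')=0$, one has
  $\Hom(T_+,M/M')=0$. So $M'=M$.
\end{proof}

For $K\subseteq J$, let $\cT^K$ be the class of objects $M$ of $\cH$
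such that $\Hom(T_i,M[1])=0$ for all $i\notin K$.

\begin{lemma}
  \label{joins}
  The class $\cT^K$ is the smallest torsion class containing $\cT_T$
  and the $F_j$ for $j\in K$. It is the torsion class of an element
  $T^K$ of $\cP$. Every torsion class strictly containing $\cT_T$
  contains some $F_j$.
\end{lemma}

\begin{proof}
  The dimension of $\Hom(T_i,M[1])$ is the multiplicity of $E_i$ in
  $(M/t_TM)[1]$. So $M$ is in $\cT^K$ if and only if $M/t_TM$ is
  filtered by the $F_j$ for $j\in K$. As $\cT^K$ is closed under
  quotients and extensions, the first statement follows.

  In case (C), the second statement is Bongartz's lemma. In the other
  cases, let $X$ be the sum of the $T_i$ for $i\notin K$. For $j\in K$,
  the evaluation map $\Hom(X,T_j)\otimes X\to T_j$ is onto by Lemma
  \ref{top}. Let $W$ be the sum of $X$ and of the kernels of these
  maps. Then $W$ generates $\cD$, and $W\in\cT^K$ by the long exact
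  sequence for $\Hom(X,-)$. As $W$ embeds in a sum of copies of $X$,
  one has $\Ext(W,\cT^K)=0$. Hence $W$ is tilting and $\cT_W=\cT^K$.

  A torsion class $\cT$ strictly containing $\cT_T$ contains a non-zero
  object $M$ of $\cF_T$. A simple quotient of $M[1]$ in $\cB_T$ is some
  $F_j[1]$. The cokernel of the corresponding map $M\to F_j$ is the
  cohomology in degree $0$ of an object of $\cB_T$, so it is in
  $\cT_T$. Therefore $F_j\in\cT$.
\end{proof}

\begin{proposition}
  \label{serre_simple}
  The module $\sS_T$ is in $\per\cP$, and
  $\Se\,\sS_T\simeq\one(\Sigma_T)[\,|J|\,]$, where
  \begin{equation}
    \Sigma_T=\{U\in\cP \mid \Hom(T_+,U[1])=0,\ \Hom(T_-,U)=0\}.
  \end{equation}
\end{proposition}

\begin{proof}
  We use a Boolean resolution, as is done for finite lattices in
  \cite{Ro,IM,Kl}. Put $\sP_{T^K}$ in degree $-|K|$ for each
  $K\subseteq J$, with the signed inclusions as differential. By Lemma
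  \ref{joins}, the value of this complex at $U\geq T$ is the augmented
  chain complex of the simplex on $\{j\in J\mid F_j\in\cT_U\}$, and this
  set is empty only for $U=T$. So it is a resolution of $\sS_T$.

  Applying $\Se$ replaces $\sP_{T^K}$ by $\sI_{T^K}$. Let $e(U)$ be the
  set of $i$ such that $\Hom(T_i,U[1])\not=0$. Then $U\leq T^K$ if and
  only if $e(U)\subseteq K$. The value of the new complex at $U$ is thus
  acyclic unless $e(U)=J$. Its only cohomology is the submodule of
  $\sI_{T^J}$ supported on these elements $U$. We have to show that
  they form the set $\Sigma_T$.

  Let $U\in\Sigma_T$ and $j\in J$. As $T_j$ is not a projective object,
  $\Hom(T_j,U[m])$ vanishes for $m<0$, hence for all $m\not=1$. As $U$
  generates $\cD$, it does not vanish for $m=1$. So $e(U)=J$.

  Assume conversely that $e(U)=J$. Write $U=U^\circ\oplus R[1]$, with
  $R=0$ in cases (T) and (W). Let $U'=t_TU^\circ$ and $F=U^\circ/U'$.
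  Then $F$ is filtered by the $F_j$, and all of them occur. The rigidity
  of $U^\circ$ gives $\Ext(U',F)=0$. Since $\Hom(U',F_j)=0$, the number
  $\langle U',F\rangle=0$ is a combination with positive coefficients of
  the numbers $-\dim\Ext(U',F_j)$. So these all vanish. Also
  $\Hom(R,F_j)=0$, because $F_j$ is a subquotient of $U^\circ$.

  Therefore $X=U'\oplus R[1]$ satisfies $\Hom(X,E_j)=0$ for $j\in J$.
  For the t-structure of $T$, it has no cohomology in positive degrees.
  Its cohomology in degree $0$, which is the module
  $\Hom(T,X)=\Hom(T,U)$, thus has no quotient $E_j$ with $j\in J$. By
  Lemma \ref{top}, $\Hom(T_-,U)=0$.
\end{proof}

Let us now define
\begin{equation}
  \label{def_Z}
  Z_T=\{U\in\cP \mid \Hom(U,T_-[1])=0,\ \Hom(U,T_+)=0\}.
\end{equation}
By Serre duality in $\cD$, one has
\begin{equation}
  \label{Sigma_tau}
  \Sigma_T=\{U\in\cP \mid \Hom(U,\tau T_-[1])=0,\ \Hom(U,\tau T_+)=0\}.
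\end{equation}

\begin{proposition}
  \label{theta_simple}
  The module $\sS_T$ is in $\coper\cP$. In cases {\rm (C)} and {\rm
    (W)}, one has $\Theta\,\sS_T\simeq\one(Z_T)[\,|J|-n\,]$.
\end{proposition}

\begin{proof}
  For tilting objects, the arguments above hold in any Ext-finite
  hereditary abelian category. They apply to $\cH^{op}$, whose poset is
  $\cP^{op}$. In case (C), the duality $X\mapsto(\nu X)^*[1]$ identifies
  $\cP^{op}$ with the poset of clusters of $Q^{op}$ \cite[\S2]{AIR}. In
  every case, linear duality then turns the Boolean resolution over
  $\cP^{op}$ into a finite injective coresolution of $\sS_T$, and
  exchanges $\Se$ with $\Theta$.

  In the opposite category, the role of $E_j$ is played by
  $\nu^{-1}E_j$. In case (W), this object is in $\cH$ if and only if
  $j\in J$. In case (C), its image by the duality is $E_j^*[1]$, which
  is a module if and only if $j\in J$. In both cases $J$ is replaced by
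  its complement, and Prop.~\ref{serre_simple} gives the formula.
\end{proof}

\section{The Auslander-Reiten translation}

\label{translation}

In this section, we define an autoequivalence $\btau$ of the derived
category of $\cP$ and prove the following.

\begin{proposition}
  \label{on_simples}
  For every $T$ in $\cP$, one has
  $\Se\,\sS_T\simeq\btau\,\Theta\,\sS_T[n]$.
\end{proposition}

In case (W), $\tau$ is an automorphism of $\cP$, and $\btau$ is defined
as the transport of modules along it. The proposition follows at once
from Prop.~\ref{serre_simple}, Prop.~\ref{theta_simple} and
(\ref{Sigma_tau}). The rest of the section deals with quivers.

\subsection{Reflection functors}

Number the indecomposable projective modules $P_1,\dots,P_n$ so that
$\Hom(P_j,P_i)=0$ for $j>i$. Let $\cH_i\subset\cD$ be obtained from
$\cH=\cH_0$ by replacing $P_1,\dots,P_i$ with $P_1[1],\dots,P_i[1]$. It
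is the module category of a quiver obtained from $Q$ by $i$
reflections, and $\cH_n=\tau^{-1}\cH$. Let $\cP_i$ be its poset of
tilting modules or of clusters, seen as a set of objects of $\cD$.

Fix $i$ and let $P=P_i$. Then $P$ is simple projective in $\cH_{i-1}$
and $P[1]$ is simple injective in $\cH_i$. Write
\begin{equation}
  \cP_{i-1}=B\sqcup A,\qquad \cP_i=A'\sqcup B,
\end{equation}
where $B$ is the intersection. Ladkani proves the following for all
acyclic quivers \cite{La1,La2}, with the opposite convention for the
order. The two orders agree on $B$. The set $A$ consists of the objects
having $P$ as a summand, and is an upper set. The set $A'$ is a lower
set. There is an isomorphism of posets $a\mapsto a'$ from $A$ to $A'$,
with these properties.

\smallskip

\textbf{Case (T).} Restriction to the quiver without the vertex $i$
identifies both $A$ and $A'$ with the poset of tilting modules of that
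quiver. The summands of $a$ other than $P$, and those of $a'$ other than
$P[1]$, restrict to the same $n-1$ indecomposable modules. For $b\in B$,
there is a unique $f(b)\in A$ whose restriction has the same
indecomposable summands as the restriction of $b$. The map $f$ is
increasing, and
\begin{equation}
  b\leq a \iff f(b)\leq a,\qquad a'\leq b\iff a\leq f(b).
\end{equation}

\textbf{Case (C).} If $a=P\oplus V$, then $a'=\tau^{-1}P[1]\oplus V$.
The other cluster $g(a)$ of $\cH_{i-1}$ containing $V$ lies in $B$. Its
torsion class in $\cH_{i-1}$ is $\Fac V^\circ$, and is obtained from
$\cT_a$ by removing the indecomposable $P$. The map $g$ is increasing,
and
\begin{equation}
  b\leq a\iff b\leq g(a),\qquad a'\leq b\iff g(a)\leq b.
\end{equation}

A complex $M$ over $\cP_{i-1}$ therefore consists of its restrictions
$M_A$ and $M_B$, together with a map $M_B\to f^*M_A$ in case (T) or
$g^*M_B\to M_A$ in case (C). Over $\cP_i$, these maps go the other way.
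Writing $\fib$ for the mapping cone shifted by $-1$, define $\rho_iM$ by
\begin{align}
  \text{(T)}&& (\rho_iM)_B&=\fib(M_B\to f^*M_A),&(\rho_iM)_{A'}&=M_A[-1],\\
  \text{(C)}&& (\rho_iM)_B&=M_B,&(\rho_iM)_{A'}&=\fib(g^*M_B\to M_A),
\end{align}
with the canonical maps. This rotates a triangle, so $\rho_i$ is an
equivalence of derived categories, whose inverse takes a cone.

We define $\btau$ as $\rho_n\cdots\rho_1$, followed by the transport
along the isomorphism $\tau:\cP_n\to\cP$. In all three cases, $\btau$
preserves compact objects, hence $\per\cP$.

\subsection{Exceptional sequences and tilting modules}

Consider case (T). Let $X=(X_1,\dots,X_n)$ be a full exceptional
sequence in $\cD$, and write $X_j=\bar X_j[m_j]$ with $\bar X_j\in\cH$.
The classes of the $\bar X_j$ form a basis of $K_0(\cD)$. Let $C(X)$ be
the closed cone they span, and let $Z(X)$ be the set of tilting modules
whose class is in $C(X)$.

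\begin{lemma}
  \label{cone}
  The set $Z(X)$ is convex. If $C(X)$ contains a combination with
  positive integer coefficients of all the summands of a tilting module
  $U$, then each summand is filtered by the $\bar X_j$. The class of $U$
  is then interior to $C(X)$.
\end{lemma}

\begin{proof}
  Let $(G_j)$ be the dual sequence, so that $\RHom(G_i,\bar X_j)$ is $k$
  for $i=j$ and $0$ otherwise. Every module $M$ is an iterated extension
  in $\cD$ of the objects $\RHom(G_j,M)\otimes\bar X_j$. So $M$ is
  filtered by the $\bar X_j$ if and only if every $\RHom(G_j,M)$ is
  concentrated in degree $0$. Each $G_j$ is in $\cH$ or $\cH[-1]$, and
  the condition reads
  \begin{equation}
    \label{open}
    \Ext(G_j,M)=0\ \text{ if } G_j\in\cH,\qquad
    \Hom(G_j[1],M)=0\ \text{ otherwise.}
  \end{equation}
  It is open in the space of representations. In every dimension vector
  of $C(X)$, it holds for a direct sum of copies of the $\bar X_j$. A
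  rigid module has a dense orbit, so it satisfies (\ref{open}) if and
  only if its class is in $C(X)$.

  As (\ref{open}) passes to summands, and as the summands of $U$ form a
  basis of $K_0(\cD)$, the last two statements follow. Finally the first
  conditions in (\ref{open}) define lower sets of $\cP$, and dually the
  others define upper sets.
\end{proof}

Let $\sM(X)=\one(Z(X))[m_1+\dots+m_n]$. In equi-oriented type
$\mathbb{A}$, these are the shifts of the modules attached to
non-crossing trees in \cite{Ch2,Ro}.

A tilting module $T$ and its dual $T^\vee$ can be ordered into
exceptional sequences. For $X=T^\vee$, the $G_j$ are the summands of
$T_+\oplus T_-[-1]$, and (\ref{open}) defines $\Sigma_T$. By Lemma
\ref{cone}, and Prop.~\ref{serre_simple} for $Q$ and $Q^{op}$, we get
\begin{equation}
  \label{three}
  \sS_T=\sM(T),\qquad \Se\,\sS_T\simeq\sM(T^\vee),\qquad
  \Theta\,\sS_T\simeq\sM(\nu^{-1}T^\vee).
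\end{equation}
Since $\tau\nu^{-1}=[-1]$, the next statement proves
Prop.~\ref{on_simples} in case (T).

\begin{proposition}
  \label{tau_M}
  For every full exceptional sequence, $\btau\,\sM(X)\simeq\sM(\tau X)$.
\end{proposition}

\begin{proof}
  Define $Z_i$ and $\sM_i$ as above, using $\cH_i$ in place of $\cH$. It
  is enough to show that $\rho_i\sM_{i-1}\simeq\sM_i$. We may assume
  that all $X_j$ are in $\cH_{i-1}$.

  Suppose that $P$ is not one of the $X_j$. Being simple, neither $P$
  nor $P[1]$ is filtered by the $X_j$. By Lemma \ref{cone}, $Z_{i-1}$
  and $Z_i$ are then the same subset of $B$, and the claim is clear.

  Suppose that $P$ is one of the $X_j$, and expand classes in the basis
  $X$. Call an object \textit{positive} if its coordinates other than
  that of $P$ are non-negative. Adding many copies of $P$ and using
  Lemma \ref{cone}, one sees that $a\in A$ is in $Z_{i-1}$ if and only if
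  it is positive. The same holds for $a'$ and $Z_i$. As $a$ and $a'$ have
  the same class modulo $P$, the two conditions agree.

  Let $b\in B$. Modulo $P$, its class is a combination with positive
  coefficients of the other summands of $f(b)$. So $f(b)\in Z_{i-1}$ if
  and only if $b$ is positive. In that case the coordinate of $P$ in $b$
  is non-zero, by the last statement of Lemma \ref{cone}. According to
  its sign, $b$ is in exactly one of $Z_{i-1}$ and $Z_i$. If $b$ is not
  positive, it is in neither.

  For $M=\one(Z_{i-1})$, the map $M_B\to f^*M_A$ is thus injective, with
  cokernel $\one(Z_i\cap B)$. Hence $\rho_iM\simeq\one(Z_i)[-1]$. This is
  $\sM_i$, because $P\in\cH_i[-1]$.
\end{proof}

\subsection{Clusters}

Consider case (C). The next statement completes the proof of
Prop.~\ref{on_simples}.

\begin{proposition}
  For every cluster $T$, one has $\btau\,\one(Z_T)\simeq\one(\Sigma_T)$.
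\end{proposition}

\begin{proof}
  Let $Z_i$ be the subset of $\cP_i$ defined by the conditions
  (\ref{def_Z}), for the fixed objects $T_-$ and $T_+$. By
  (\ref{Sigma_tau}), it is enough to show that $\rho_i$ sends
  $\one(Z_{i-1})$ to $\one(Z_i)$.

  The summands of $T_-$ lie in $\cH_{i-1}$ or $\cH_{i-1}[1]$, and those
  of $T_+$ in $\cH_{i-1}$ or $\cH_{i-1}[-1]$. Let $N$ and $Y$ be the
  parts of $T_-$ and $T_+$ lying in $\cH_{i-1}$. Then $U\in Z_{i-1}$
  means that $N\in\cT_U$ and $Y\in\cF_U$. The condition on $T_-$
  therefore defines an upper set and the condition on $T_+$ a lower set.
  The same holds in $\cP_i$.

  The sets $Z_{i-1}$ and $Z_i$ agree on $B$. Let $a=P\oplus V$ be in $A$
  and let $b=g(a)$. We claim that exactly one of $a$ and $a'$ satisfies
  (\ref{def_Z}) if $b$ does, and that neither does otherwise. For
  $M=\one(Z_{i-1})$, this says that $g^*M_B\to M_A$ is onto with kernel
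  $\one(Z_i\cap A')$, as required.

  If $a$ satisfies (\ref{def_Z}), so does $b$, because $P$ is not a
  summand of $N$. If $a'$ does, then $b$ satisfies the condition on $T_-$
  because $b\geq a'$, and the condition on $T_+$ because
  $\cT_b=\Fac V^\circ$.

  Assume now that $b$ satisfies (\ref{def_Z}), so that $V$ does too. For
  degree reasons, $\Hom(P,T_-[1])$ and $\Hom(\tau^{-1}P[1],T_+)$ vanish.
  With Serre duality, this gives
  \begin{equation}
    a\in Z_{i-1}\iff\Hom(P,T_+)=0,\qquad a'\in Z_i\iff\Hom(T_-,P[1])=0.
  \end{equation}

  If $\Hom(P,T_+)=0$, then $\Hom(P,T^\circ)=0$ by Lemma \ref{top}. By
  maximality of $T$, the object $P[1]$ is a summand of $T$, hence of
  $T_-$. So $a'\notin Z_i$.

  If $\Hom(P,T_+)\not=0$, then $t_aY$ is not zero. It lies in
  $\cT_a\cap\cF_b$, so it is a sum of copies of $P$. In the exact
  sequence
  \begin{equation}
    \Hom(T_-,Y/t_aY)\to\Hom(T_-,t_aY[1])\to\Hom(T_-,Y[1]),
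  \end{equation}
  the first term vanishes because $N\in\cT_a$, and the last one because
  $T$ is a cluster. So $a'\in Z_i$.
\end{proof}

\section{Projective modules}

\label{projectives}

The goal of this section is the following finiteness property.

\begin{proposition}
  \label{faithful}
  The functor $\Theta$ restricts to a fully faithful functor from
  $\per\cP$ to itself. In cases {\rm (T)} and {\rm (C)}, one has
  $\per\cP\subseteq\coper\cP$.
\end{proposition}

In case (W), we use these facts from \cite{GL}. A sheaf of rank $r$
contains a direct sum of $r$ line bundles, and has a line bundle as a
quotient if $r>0$. For line bundles, $\Hom(L,L')$ is zero if
$\deg L'<\deg L$ and non-zero if $\deg L'-\deg L$ is large. Some sum of
line bundles is tilting.

Let $\sigma$ be the twist by the canonical element $\vec c$. It fixes
every torsion sheaf up to isomorphism. Each point $x$, of weight
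$p\geq1$, gives a natural map $M\to\sigma M$. This map is invertible
away from $x$, and is zero on the indecomposable torsion sheaves at $x$
of length at most $p$. A line bundle has a non-zero map to every
indecomposable torsion sheaf at $x$ of length at least $p$.

Call a family of sheaves \textit{bounded below} if the degrees of their
quotient line bundles are bounded below. By Serre duality, a
sufficiently negative twist $V$ of a tilting sum of line bundles then
satisfies $\Ext(V,M)=0$ for all $M$ in the family. In particular any two
elements of $\cP$ have a common upper bound. This is also true for
quivers, where $\cP$ has a maximum.

\subsection{Reduction to lower sets}

\begin{lemma}
  \label{finite}
  For each $N$ in $\cH$, there are only finitely many subobjects $t_UN$
  with $U\in\cP$.
\end{lemma}

\begin{proof}
  If $M\subseteq N$ has the same class as $t_UN$, then
  \begin{equation}
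    \dim\Hom(U^\circ,M)\geq\langle U^\circ,t_UN\rangle=\dim\Hom(U^\circ,N).
  \end{equation}
  So $M$ contains $t_UN$, and is equal to it. It is thus enough to show
  that finitely many classes occur. This is clear for a quiver.

  In case (W), we first show that the sheaves $M=t_UN$ are bounded below.
  Fix a sum of line bundles $N_1\subseteq N$ of full rank. Let $L$ be a
  quotient line bundle of $M$. Then $L\in\cT_U$, so $\Hom(L,N/M)=0$.
  Assume $\deg L$ so small that $L$ maps non-trivially to each summand of
  $N_1$. Then $N/M$ is a torsion sheaf. Its indecomposable summands lie
  at the points of weight $p>1$, and have length less than $p$.

  If there are $s$ such points, their natural maps give a subsheaf
  $\sigma^{-s}N_1\subseteq N_1$, independent of $U$, that maps to zero in
  $N/M$. It has full rank in $M$, so it maps non-trivially to $L$. This
  bounds $\deg L$ from below.

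  Choose a tilting bundle $V$ with $\Ext(V,M)=0$ for all these $M$. The
  numbers $\langle V_j,M\rangle$ determine the class of $M$, and lie
  between $0$ and $\dim\Hom(V_j,N)$.
\end{proof}

Let $N$ and $Y$ be rigid objects with $\RHom(N,Y)=0$, and let
\begin{equation}
  [N,Y]=\{U\in\cP\mid N\in\cT_U,\ Y\in\cF_U\}.
\end{equation}
These sets play the role of Kleinau's mutable intervals \cite{Kl}. Note
that $\sP_T=\one([T^\circ,0])$.

\begin{lemma}
  \label{reduction}
  The module $\one([N,Y])$ is in the thick subcategory generated by the
  modules $\one([0,Y'])$ with $Y'$ rigid.
\end{lemma}

\begin{proof}
  We argue by descending induction on the number of distinct
  indecomposable summands of $Y$. On $[0,Y]$, the map $U\mapsto t_UN$ is
  increasing and takes finitely many values. So $\one([0,Y])$ has a
  finite filtration by the modules of its fibres. The fibre over $N$ is
  $[N,Y]$. It remains to apply the induction hypothesis to the others.

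  Let $M\not=N$ be a value of this map and let $N'=N/M$. Then $\Hom(M,N')$
  and $\Hom(M,Y)$ vanish. So do $\Ext(M,N)$, $\Ext(N,N')$, $\Ext(M,N')$
  and $\Ext(M,Y)$, as quotients of $\Ext(N,N)$ or $\Ext(N,Y)$. As in
  Mukai's lemma, the long exact sequences show that $M$ and $N'$ are
  rigid. They also give $\RHom(N',Y)=0$.

  Form the universal extension
  \begin{equation}
    0\to N'\to Y_1\to Y^r\to0,\qquad \Ext(Y,Y_1)=0,
  \end{equation}
  and let $Y'=Y\oplus Y_1$. Both $\Ext(Y,Y')$ and $\Ext(N',Y')$ vanish,
  so $Y'$ is rigid. One has $\RHom(M,Y')=0$. A torsion-free class
  contains $Y'$ if and only if it contains $Y$ and $N'$, so the fibre
  over $M$ is $[M,Y']$.

  If $Y_1$ were in $\add Y$, then $N'$ would be in the thick subcategory
  generated by $Y$. Since $\RHom(N',Y)=0$, it would be zero. Hence $Y'$
  has more distinct summands than $Y$.
\end{proof}

\begin{lemma}
  \label{lower}
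  Let $Y$ be rigid, and of positive rank in case {\rm (W)}. Then
  $\one([0,Y])$ is zero or is some $\sI_W$.
\end{lemma}

\begin{proof}
  Let $X=\tau^{-1}Y$ and let $\mathcal{G}$ be the class of objects $M$
  of $\cH$ with $\Hom(M,Y)=0$, or equivalently $\Hom(X,M[1])=0$. Then
  $U\in[0,Y]$ if and only if $\cT_U\subseteq\mathcal{G}$. For a quiver,
  $\mathcal{G}=\cT_W$ for a cluster $W$, by Bongartz's lemma. If $W$ is
  not a module, no tilting module lies below it. This settles cases (T)
  and (C).

  In case (W), all line bundles of small degree map non-trivially to $Y$,
  so $\mathcal{G}$ is bounded below. Take a tilting bundle $V$ with
  $\Ext(V,\mathcal{G})=0$ and the universal extension
  $0\to V\to V'\to X^r\to0$. Then $W=X\oplus V'$ generates $\cD$, belongs
  to $\mathcal{G}$, and satisfies $\Ext(W,\mathcal{G})=0$. So it is
  tilting and $\cT_W=\mathcal{G}$.
\end{proof}

These two lemmas prove Prop.~\ref{faithful} for quivers.

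\subsection{Periodic modules}

Consider case (W). Let $U$ be a tilting sheaf. Its torsion part is
rigid, so it lies at points of weight greater than $1$. A point $x$ of
weight $1$ therefore gives an injective map $U\to\sigma U$, whose
cokernel is a torsion sheaf at $x$ and belongs to $\cT_U$. Hence
$\sigma U\leq U$. Moreover, for $T$ and $U$ in $\cP$,
\begin{equation}
  \label{escape}
  T\not\leq\sigma^mU\quad\text{for all large }m.
\end{equation}
Indeed $\Ext(\sigma^mU,T)$ is dual to $\Hom(T,\tau\sigma^mU)$, and both
sheaves have positive rank.

For a complex $M$ over $\cP$, let $(sM)(U)=M(\sigma U)$. Then $s$ is an
autoequivalence, and the relations $\sigma U\leq U$ give a natural map
$\eta_M:sM\to M$. Call $M$ \textit{periodic} if $\eta_M$ is a
quasi-isomorphism. Periodic complexes form a thick subcategory. It
contains $\one([0,Y])$ when $Y$ has rank zero, since then
$\sigma Y\simeq Y$.

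\begin{lemma}
  \label{periodic}
  If $M$ is periodic, then $\Theta M=0$ and $\RHom(M,\sP_T)=0$ for all
  $T$.
\end{lemma}

\begin{proof}
  For any map $\varphi:X\to X'$, one has
  $\varphi\,\eta_X=\eta_{X'}\,s(\varphi)$. As $s$ is an equivalence and
  $\eta_M$ is invertible, it follows that $\RHom(M,-)$ and $\RHom(-,M)$
  send every $\eta_X$ to an isomorphism. Apply the first functor to the
  system $\dots\to s^2\sP_T\to s\sP_T\to\sP_T$, and the second to
  $\sI_T\to s^{-1}\sI_T\to s^{-2}\sI_T\to\cdots$.

  By (\ref{escape}), both systems are eventually zero at each element of
  $\cP$. The homotopy limit of the first and the homotopy colimit of the
  second are therefore zero. This gives $\RHom(M,\sP_T)=0$ and
  $\RHom(\sI_T,M)=0$.
\end{proof}

We can now prove Prop.~\ref{faithful} in case (W). By Lemmas
\ref{reduction} and \ref{lower}, a perfect complex $M$ is in the thick
subcategory generated by the $\sI_T$ and the periodic complexes. The
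functor $\Theta$ sends the former to the $\sP_T$ and kills the latter.
So $\Theta M$ is perfect, and the cone of the counit
$\Se\,\Theta M\to M$ is periodic. For $M'$ perfect, Lemma \ref{periodic}
then gives
\begin{equation}
  \Hom(M,M')\simeq\Hom(\Se\,\Theta M,M')\simeq\Hom(\Theta M,\Theta M').
\end{equation}

\section{The square of the Serre functor}

The passage from objects to functors follows an idea of Rognerud
\cite[Th.~1.2]{Ro}.

\begin{lemma}
  \label{rigid}
  Let $G$ be a fully faithful endofunctor of $\per\cP$, induced by a dg
  functor. If $G\sS_T\simeq\sS_T$ for all $T$, then $G$ is isomorphic to
  the identity.
\end{lemma}

\begin{proof}
  One has $\RHom(G\sP_U,\sS_T)\simeq\RHom(\sP_U,\sS_T)$. These spaces
  count the terms of a minimal complex of projectives, so
  $G\sP_U\simeq\sP_U$.

  On $\per\cP$, the functor $G$ is the derived tensor product with the
  complex of bimodules $U\mapsto G\sP_U$. This complex has cohomology in
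  degree $0$ only, so it can be replaced by a bimodule. Identify each
  $G\sP_U$ with $\sP_U$. For $U\leq V$, the inclusion of $\sP_V$ in
  $\sP_U$ is multiplied by a scalar $\lambda(U,V)$, which is non-zero
  because $G$ is faithful. These scalars are multiplicative along chains.

  Fix $U_0$ and let $\mu(U)=\lambda(U,W)/\lambda(U_0,W)$, for any common
  upper bound $W$ of $U$ and $U_0$. As any two elements have a common
  upper bound, $\mu$ is well defined and $\lambda(U,V)=\mu(U)/\mu(V)$.
  After rescaling by $\mu$, the bimodule is the diagonal one.
\end{proof}

\begin{theorem}
  \label{main}
  Let $\cP$ be the poset of tilting modules or of clusters of an acyclic
  quiver, or the poset of tilting sheaves on a weighted projective line.
  Then $\Theta$ is an autoequivalence of $\per\cP$, and there is an
  isomorphism of triangulated functors
  \begin{equation}
    \Theta^{-2}\simeq\btau\,[n].
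  \end{equation}
  For a quiver, $\per\cP=\coper\cP$ and $\Theta^{-1}=\Se$ is the Serre
  functor of this category.
\end{theorem}

\begin{proof}
  The functor $G=\Theta\,\btau\,\Theta[n]$ is induced by a dg functor. By
  Prop.~\ref{faithful}, it is a fully faithful endofunctor of $\per\cP$.
  By Prop.~\ref{on_simples}, one has
  $G\sS_T\simeq\Theta\,\Se\,\sS_T\simeq\sS_T$. So $G$ is isomorphic to the
  identity, by Lemma \ref{rigid}. Hence $\Theta$ is essentially
  surjective on $\per\cP$, and the formula follows.

  For a quiver, the equivalence $\Theta:\coper\cP\to\per\cP$ is thus
  already essentially surjective on the subcategory $\per\cP$. So the two
  categories are equal.
\end{proof}

\begin{remark}\rm
  The functor $\Theta$ depends only on the order. In case (W), one has
  $\Theta^2\sP_{\tau T}\simeq\sP_T[-n]$, so the abstract poset determines
  the action of $\tau$ on tilting sheaves.
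\end{remark}

Say that $\cP$ is \textit{fractionally Calabi-Yau} if a positive power of
$\Theta$ is isomorphic to a shift on $\per\cP$.

\begin{corollary}
  The poset $\cP$ is fractionally Calabi-Yau if and only if $Q$ is a
  Dynkin quiver or $\XX$ is tubular. If $\XX$ is tubular and $p$ is its
  largest weight, then $\Theta^{-2p}\simeq[np]$.
\end{corollary}

\begin{proof}
  If $\XX$ is tubular, then $\tau^p$ fixes every sheaf. Otherwise $\tau$
  changes the degree of vector bundles, and no power of it fixes a
  tilting bundle.

  Let $Q$ be a Dynkin quiver with Coxeter number $h$. Case (C) is
  Kleinau's theorem \cite{Kl}. In case (T), one has $\tau^hT\simeq T[-2]$,
  so $\btau^h\sS_T\simeq\sS_T[-2n]$ by Prop.~\ref{tau_M}. Lemma
  \ref{rigid} and Theorem \ref{main} give $\Se^{2h}\simeq[n(h-2)]$.

  If $Q$ is not Dynkin, the tilting modules $T^{(m)}=\tau^{-m}kQ$ for
  $m\geq0$ are distinct. In case (T), $\btau^m$ sends $\sS_{T^{(m)}}$ to
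  $\sS_{T^{(0)}}$. In case (C), one has $\rho_i\sP_b\simeq\sP_b$ for
  $b\in B$, so $\btau^m$ sends $\sP_{T^{(m)}}$ to $\sP_{T^{(0)}}$. No
  positive power of $\btau$ is a shift.
\end{proof}

\section{Examples}

\label{examples}

On the projective line, the tilting sheaves
$T_m=\mathcal{O}(m)\oplus\mathcal{O}(m+1)$ form a decreasing chain indexed
by $\mathbb{Z}$. One finds $\Theta\sP_{T_m}\simeq\sP_{T_{m+1}}[-1]$. Up to
a shift, the square root of the twist by $\mathcal{O}(-2)$ is the twist by
$\mathcal{O}(-1)$.

\smallskip

Now give weight $2$ to one point. Then $n=3$, the Picard group is
$\mathbb{Z}$, and $\tau$ is the twist by $\mathcal{O}(-3)$, which is not a
square. With $S_m$ the rigid simple quotient of $\mathcal{O}(m)$, the
tilting sheaves are
\begin{equation}
  T_m=\mathcal{O}(m)\oplus\mathcal{O}(m+1)\oplus\mathcal{O}(m+2),\qquad
  U_m=\mathcal{O}(m)\oplus\mathcal{O}(m+2)\oplus S_m.
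\end{equation}
The order is generated by $T_m>T_{m+1}$, $T_m>U_m$ and $U_m>U_{m+2}$. On
the classes $x_m$ of $\sP_{T_m}$ and $y_m$ of $\sP_{U_m}$, one finds
\begin{equation}
  \Theta x_m=-x_{m+1}+y_{m+1}+y_{m+2},\qquad \Theta y_m=-x_{m+1}+y_{m+1}.
\end{equation}
Hence $\Theta^2x_m=-x_{m+3}$ and $\Theta^2y_m=-y_{m+3}$, as the theorem
predicts.

\smallskip

The tubular weights $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ give
infinite posets satisfying, respectively,
\begin{equation}
  \Theta^{-4}\simeq[12],\quad\Theta^{-6}\simeq[24],\quad
  \Theta^{-8}\simeq[36],\quad\Theta^{-12}\simeq[60].
\end{equation}

For the Kronecker quiver, let $T=P_2\oplus\tau^{-1}P_1$. The summands of
$\tau T$ are, up to shifts, the two simple modules. By Prop.~\ref{tau_M},
$\btau\,\sS_T\simeq\one(\cP)[-1]$. A simple module is thus sent to a module
of infinite length, and one cannot restrict the theorem to modules of
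finite length.

\section{Relation with moulds}

Consider case (T). Following \cite{Ch2}, attach to a module $M$ the linear
form $\udim(M)=\sum_i\dim M_i\,u_i$, and to a tilting module the mould
\begin{equation}
  \psi(T)=1/\prod_j\udim(T_j).
\end{equation}
Let $\tau$ act on rational functions through its action on $K_0(\cD)$,
seen as a space of linear forms. Let $\theta$ be the Coxeter transformation
of $\cP$, that is the action of $\Se[-1]$ on $K_0(\per\cP)$.

For Dynkin quivers, the last section of \cite{Ch2} asks whether the
$\psi(T)$ are linearly independent, whether their span $V_Q$ is stable
under $\tau$, and whether this action is related to $\theta$.

\begin{theorem}
  \label{moulds}
  For every acyclic quiver, there is an injective additive map $\Psi$ from
  $K_0(\per\cP)$ to $\mathbb{Q}(u_1,\dots,u_n)$ such that
  \begin{equation}
    \Psi(\sS_T)=\psi(T)\quad\text{and}\quad
    \tau\circ\Psi=(-1)^n\,\Psi\circ\theta^2.
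  \end{equation}
\end{theorem}

\begin{proof}
  We use two facts on closed rational polyhedral cones \cite{Ba}. First,
  the Laplace transform $\cL(C)=\int_Ce^{-u\cdot x}dx$ extends to a linear
  map from the span of their indicator functions to rational functions. It
  vanishes on cones containing a line. Second, duality of cones preserves
  the linear relations between indicator functions. We take duals with
  respect to the Euler form:
  \begin{equation}
    C^\vee=\{e\mid\langle d,e\rangle\geq0\text{ for all }d\in C\}.
  \end{equation}
  Since $\langle d,e\rangle=\langle e,\nu d\rangle$, one has
  $C^{\vee\vee}=\nu C$.

  Let $C_T$ be the cone of vectors $d$ with $\langle d,M\rangle\geq0$ for all
  $M\in\cT_T$. It is polyhedral, as the quotients of $T$ suffice. It lies in
  the positive orthant, as $\cT_T$ contains the injectives. Its dual
  $C_T^\vee$ is spanned by the classes of $\cT_T$. Define
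  $\Psi(\sP_T)=\cL(C_T)$. Then $\Psi(x)$ is the Laplace transform of a
  function $\varphi_x$, additive in $x$ and equal to the indicator function
  of $C_T$ for $x=\sP_T$.

  Let $d$ be a positive vector lying on no rational hyperplane. It defines a
  torsion pair $(\cT_d,\cF_d)$ \cite{BKT}. A module is in $\cT_d$ if
  $\langle d,-\rangle$ is non-negative on its quotients, and in $\cF_d$ if
  $\langle d,-\rangle$ is non-positive on its submodules. Thus $d\in C_T$ if
  and only if $\cT_T\subseteq\cT_d$.

  \textbf{Simple modules.} If $d\in C(T)$, then $\cT_T\subseteq\cT_d$ and
  $\cF_T\subseteq\cF_d$, so $\cT_d=\cT_T$. The converse holds too, since the
  coordinates of $d$ in the basis $T$ are the $\langle d,E_j\rangle$. By
  Lemma \ref{joins} and the Boolean resolution, $\varphi_{\sS_T}(d)$ is $1$
  if $\cT_d=\cT_T$ and $0$ otherwise. Hence
  $\Psi(\sS_T)=\cL(C(T))=\psi(T)$. The values of $\varphi_x$ inside the
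  cones $C(T)$ determine $x$ by triangularity, so $\Psi$ is injective.

  \textbf{Injective modules.} By Theorem \ref{main}, the $\sI_T$ are another
  basis of $K_0(\per\cP)$. Define $\varphi'$ on this basis by letting
  $\varphi'_{\sI_T}(d)$ be $1$ if $\cT_d\subseteq\cT_T$ and $0$ otherwise.
  Then $\varphi'$ sends $\one([N,Y])$ to the indicator function of the
  conditions $N\in\cT_d$, $Y\in\cF_d$. For $N=0$, this follows from the proof
  of Lemma \ref{lower}. In general, run the induction of Lemma
  \ref{reduction}, letting $M$ also range over the torsion parts of $N$ for
  the $\cT_d$ such that $Y\in\cF_d$. There are finitely many of them, each
  being the unique submodule on which $\langle d,-\rangle$ is maximal. Taking
  $Y=0$ gives $\varphi'=\varphi$.

  We claim that $\cT_d\subseteq\cT_T$ if and only if $d\in C_T^\vee$. One
  implication holds because $\langle M,F\rangle\leq0$ for $M\in\cT_T$ and
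  $F\in\cF_T$. For the other, let $Y$ be the rigid module $H^0(\tau T)$, so
  that $\cT_T$ is defined by $\Hom(-,Y)=0$. If $\cT_d\subseteq\cT_T$, then $d$
  is in the rational cone of vectors $e\geq0$ with $\langle e,Y'\rangle\leq0$
  for all $Y'\subseteq Y$. By Schofield's formula \cite[Th.~5.4]{Sc} (see
  \cite{CB} for positive characteristic), a general module $M$ of dimension
  $e$ satisfies
  $\dim\Hom(M,Y)=\max_{Y'\subseteq Y}\langle e,Y'\rangle$. Every integer point
  of that cone is therefore the class of a module of $\cT_T$. This proves the
  claim, and
  \begin{equation}
    \Psi(\Se\,\sP_T)=\cL(C_T^\vee).
  \end{equation}

  \textbf{The square.} Write $\sI_T=\sum_Uc_U\sP_U$ in $K_0(\per\cP)$. The same
  relation holds between the indicator functions of $C_T^\vee$ and of the
  $C_U$, modulo cones of smaller dimension. The duals of those cones contain
  lines. Dualizing and applying $\cL$ gives
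  \begin{equation}
    \cL(\nu C_T)=\sum_Uc_U\,\cL(C_U^\vee)=\Psi(\theta^2\sP_T).
  \end{equation}
  As $\nu=-\tau$ on $K_0(\cD)$ and $\cL(C_T)$ is homogeneous of degree $-n$,
  the left side is $(-1)^n\,\tau\,\Psi(\sP_T)$.
\end{proof}

The moulds $\psi(T)$ are thus linearly independent for every acyclic quiver.
In Dynkin type they span the image of $\Psi$, and the three questions have a
positive answer. In general $V_Q$ must be enlarged to the span of this image:
for the Kronecker quiver, $\tau\psi(T)=-1/(u_1u_2)$ for the module $T$ of
\S\ref{examples}, and this is not in $V_Q$.

\begin{remark}\rm
  The constant module $\one(\cP)$ is projective, and its cone is the positive
  orthant. So $\Psi(\one(\cP))=1/(u_1\cdots u_n)$ for every acyclic quiver. In
  Dynkin type, this is Hille's formula for $\sum_T\psi(T)$ \cite{Hi}.
\end{remark}

We leave two questions open.

Question 1: does the formula $\Se\,\sM(X)\simeq\sM(X^\vee)$ of (\ref{three})
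hold for every full exceptional sequence $X$?

Question 2: for a tubular $\XX$, does the whole group of autoequivalences of
$\cD$ act on a natural subcategory of $\per\cP$ containing the simple modules,
with $\tau$ acting as $\btau$?

\end{document}
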